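\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title{Compression of spinor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the canonical dimension of the split spinor group $\Spin_N$, in characteristic not $2$,
for every $N\leq32$, and for every $N$ in an interval below each power of $2$ whose length tends to infinity.
It equals the canonical $2$-dimension, as conjectured by Karpenko.
This was known for $N\leq16$ and for $N=2^s-1,2^s$.
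For instance, $\cdim\Spin_{17}=21$, where the previous upper bound was $28$.
We also improve the upper bound for general $N$ and treat the semi-spinor groups.

\bigskip
\noindent
{\bf Compression des vari\'et\'es de spineurs.}
Nous calculons la dimension canonique du groupe d\'eploy\'e $\Spin_N$, en caract\'eristique diff\'erente de $2$,
pour tout $N\leq32$ et pour une infinit\'e de nouvelles valeurs de $N$.
Elle est \'egale \`a la $2$-dimension canonique, conform\'ement \`a une conjecture de Karpenko.
\end{abstract}

\maketitle

The goal of this note is Theorem \ref{main}.
It proves the conjecture of \cite{K2} on the canonical dimension of $\Spin_N$ for all $N\leq32$ and for
infinitely many further $N$.
The conjecture for arbitrary $N$ is not settled here; see Remark \ref{open}.

All fields have characteristic different from $2$.
Let $T$ be a scheme of finite type over a field $F$.
Its {\em canonical dimension} $\cdim T$ is the least integer $d$ such that every field extension
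$K/F$ with $T(K)\ne\emptyset$ has a subextension $K_0/F$ of transcendence degree at most $d$ with $T(K_0)\ne\emptyset$.
For a smooth projective irreducible $T$, this is the least dimension of the image of a rational map $T\dashrightarrow T$.
For an algebraic group $G$, one defines $\cdim G$ as the maximum of $\cdim T$ over all $G$-torsors $T$ over all
extensions of the base field.
Allowing auxiliary extensions of $K$ of odd degree gives the {\em canonical $2$-dimension} $\cdim_2$, which
does not exceed $\cdim$.
See \cite{BR} and \cite{KM} for these notions.

For orthogonal grassmannians, $\cdim_2$ is governed by algebraic cycles modulo $2$; see
\cite[Theorem 90.3]{EKM}, \cite[Corollary 2 and Theorem 7]{K3}, and the recent \cite{LSZ}.
Cycles, however, only provide subvarieties with a point of odd degree over each splitting field.
To bound $\cdim$ from above we need subvarieties with a rational point over each splitting field.
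We define such subvarieties by asking that the reduction of a fixed spinor modulo an isotropic subspace be pure,
and we find the rational points by at most two reflections.

We use the Lang--Nishimura lemma in the following form (see \cite[Proposition A.6]{RY}).
Let $T\to P$ be a proper morphism to a smooth irreducible $F$-variety.
If its generic fibre has a rational point, then $T(K)\to P(K)$ is surjective for every field extension $K/F$.

Let $q$ be a non-degenerate quadratic form on an $F$-vector space $V$ of dimension $2n$, with polar form $b$.
We assume that the discriminant of $q$ is trivial and that the Clifford algebra $C(q)$ is split.
We fix a simple $C(q)$-module $S$, whose elements are the {\em spinors}.
The centre of the even Clifford algebra decomposes $S$ into two halves $S^+$ and $S^-$ of dimension $2^{n-1}$,
which are exchanged by $V$.
A {\em lagrangian} is a totally isotropic subspace of $V$ of dimension $n$.

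For a totally isotropic subspace $W\subset V$ of dimension $n-m$, we set
$$
V_W:=W^\perp/W,\qquad S_W:=\{\sigma\in S \mid W\sigma=0\},\qquad S_W^\pm:=S_W\cap S^\pm.
$$
We write $\omega_W\in C(q)$ for the product of the vectors of a basis of $W$; it is defined up to a non-zero scalar.
The following facts are seen by writing $S$ as an exterior algebra (cf. \cite[Chapter III]{Ch}).
We have $S_W=\omega_WS$, and this is a simple module over the Clifford algebra of the $2m$-dimensional
quadratic space $V_W$.
For $m\geq1$, both halves $S_W^\pm$ have dimension $2^{m-1}$, and
$$
\omega_WS^+=S_W^\eps,\quad\text{where }\eps:=(-1)^{n-m}.
$$
For a lagrangian $E$, the space $S_E$ is a line contained in one of the halves of $S$.
The half containing $S_E$ determines the component of $E$ in the variety of lagrangians.

When $q$ is hyperbolic, we call a spinor {\em pure} if it lies in $S_E$ for some lagrangian $E$.
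In particular, we count $0$ as pure.
The annihilator in $V$ of a non-zero pure spinor is its lagrangian.
Multiplication by an anisotropic vector is a bijection of $S$ which preserves purity in both directions.

The first lemma is classical (cf. \cite{Ch}, \cite{Ig}).

\begin{lemma}
\label{spinors}
Assume that $q$ is hyperbolic, and let $W\subset V$ be a totally isotropic subspace of dimension $n-m$, where $m\geq1$.
\begin{enumerate}
\item
If $z\in S_W$ is a non-zero pure spinor, then the space $V_Wz$ has dimension $m$ and consists of pure spinors.
\item
If $m=3$, every element of $S_W^+$ and of $S_W^-$ is pure.
\item
If $m=5$, every element of $S_W^+$ and of $S_W^-$ is annihilated by a non-zero isotropic vector of $V_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $V$ by $V_W$, we may assume that $W=0$ and $n=m$.

(1) The kernel of $v\mapsto vz$ is the lagrangian $E$ of $z$.
A vector $v\notin E$ can be made isotropic by adding an element of $E$, and this does not change $vz$.
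Then $vz$ is annihilated by the lagrangian $(E\cap v^\perp)+Fv$.

(2) and (3).
Let $\sigma$ be a non-zero element of one of the halves.
Choose a hyperbolic basis $e_i,f_i$ of $V$ and identify $S$ with the exterior algebra on the $e_i$, the $f_i$ acting
by contractions.
Exchange $e_i$ and $f_i$ for all indices $i$ in one monomial of $\sigma$, and rescale $\sigma$.
We get $\sigma=1+\sigma_2+\sigma_4$ with $\sigma_j$ of degree $j$.
The element $\exp(-\sigma_2)$ of the spinor group moves $\sigma$ to $1+\sigma_4'$ with $\sigma'_4$ of degree $4$.
If $m=3$, then $\sigma'_4=0$, and $1$ is pure.
If $m=5$, then $\sigma'_4$ is decomposable, so that some non-zero linear combination of the $f_i$ annihilates
$1+\sigma_4'$.
\end{proof}

The next lemma converts conditions on the spinors $\omega_Ws$, with $W$ varying, into conditions on a vector $y$
on which these spinors depend linearly.

\begin{lemma}
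\label{reflection}
Assume that $q$ is hyperbolic.
Let $U\subset V$ be a subspace of codimension $m$, where $1\leq m\leq n$, such that $U^\perp$ is anisotropic.
Then $U$ contains a totally isotropic subspace of dimension $n-m$.
For any such subspace $W$, the following hold.
\begin{enumerate}
\item
The space $U/W$ has dimension $n$.
Its subspace $A:=(U\cap W^\perp)/W$ is an anisotropic subspace of $V_W$ of dimension $m$.
\item
For every $s\in S^+$, the formula $y\mapsto\omega_Wys$ defines a linear map $U/W\to S_W^{-\eps}$.
On $A$ it is given by $y\mapsto\eps\, y\,\omega_Ws$.
\item
For every non-zero $y\in U/W$, there is a totally isotropic subspace $W'\subset U$ of dimension $n-m$ such that,
for every $s\in S^+$, the spinor $\omega_{W'}s$ is zero (respectively, pure) if and only if $\omega_Wys$ is zero
(respectively, pure).
\end{enumerate}
\end{lemma}

\begin{proof}
Any lagrangian meets $U$ in dimension at least $n-m$, so that $W$ exists.

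The space $U$ is non-degenerate of dimension $2n-m$, and it is the orthogonal sum of $n-m$ hyperbolic planes and
of a copy of $A$.
Since $V=U\perp U^\perp$ is hyperbolic, the form on $A$ is isometric to the negative of the form on $U^\perp$.
This gives (1).

Statement (2) holds because $\omega_WW=0$ and the vectors of $W^\perp$ anticommute with those of $W$.

To prove (3), we first lift $y$ to an anisotropic vector $v\in U$.
If $y\in A$, any lift is anisotropic by (1).
Otherwise, take any lift $v_0$; the affine function $w\mapsto q(v_0+w)=q(v_0)+b(v_0,w)$ on $W$ is not constant and
therefore has a non-zero value.
Now let $W':=vWv^{-1}$ be the image of $W$ under the reflection in $v$.
This subspace lies in $U$ because $v\in U$.
Up to a non-zero scalar, $\omega_{W'}$ equals $v\omega_Wv$, and so $\omega_{W'}s$ equals $v\cdot\omega_Wys$.
\end{proof}

Here is our existence result for rational points.
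No genericity is required of the subspace $U$ or of the spinors $s_j$.

\begin{prop}
\label{points}
Assume that $q$ is hyperbolic.
Let $U\subset V$ be a subspace of codimension $m$, where $1\leq m\leq n$, and let $s_0,s_1,\dots,s_k\in S^+$,
where $k\geq0$.
If $2^{m-1}k<n$, then there is a totally isotropic subspace $W\subset U$ of dimension $n-m$ with
$$
\omega_Ws_1=\dots=\omega_Ws_k=0.
$$
Moreover, such a subspace $W$ exists with $\omega_Ws_0$ pure in each of the following two cases:
\begin{enumerate}
\item[(a)] $n\geq2^{m-1}(k+1)-m+1$;
\item[(b)] $m=5$ and $n\geq16(k+1)-7$.
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce to the case of anisotropic $U^\perp$.
Let $P$ be the grassmannian of the subspaces of codimension $m$ in $V$.
The pairs $(U,W)$ as in the first assertion form a projective $P$-scheme.
So do the triples $(U,W,E)$ in which, in addition, $E\supset W$ is a lagrangian with $\omega_Ws_0\in S_E$.
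By the Lang--Nishimura lemma, it suffices to treat the generic subspace $U$ over the field $F(P)$.
Its orthogonal complement is anisotropic.
Otherwise, by the same lemma, every $m$-dimensional subspace of $V_K$ would be isotropic for every extension $K/F$.
But for independent variables $t_1,\dots,t_m$, the hyperbolic space $V_{F(t_1,\dots,t_m)}$ contains the anisotropic
space $\langle t_1,\dots,t_m\rangle$, because $m\leq n$.

We may therefore use Lemma \ref{reflection}.
Start with any totally isotropic $W\subset U$ of dimension $n-m$, and consider the subspace
$$
L:=\{y\in U/W \mid \omega_Wys_1=\dots=\omega_Wys_k=0\}.
$$
We have $\dim L\geq n-2^{m-1}k$.
If $2^{m-1}k<n$, then $L\ne0$, and Lemma \ref{reflection}(3) gives the first assertion.
For the remaining assertions, it suffices to find a non-zero $y\in L$ whose image under the linear map
$$
f\colon L\to S_W^{-\eps},\qquad y\mapsto\omega_Wys_0,
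$$
is pure.

{\em Case} (a).
Choose a non-zero pure spinor $z\in S_W^\eps$.
By Lemma \ref{spinors}(1), $V_Wz$ is a subspace of codimension $2^{m-1}-m$ in $S_W^{-\eps}$ consisting of pure spinors.
Since $\dim L\geq2^{m-1}-m+1$, the subspace $f^{-1}(V_Wz)$ is non-zero.

{\em Case} (b).
Since $16k<n$, the first assertion allows us to choose the initial subspace $W$ so that
$\omega_Ws_1=\dots=\omega_Ws_k=0$.
We have $\dim L\geq9$.
By Lemma \ref{reflection}(2), the space $L$ now contains the $5$-dimensional space $A\subset V_W$, and
$$
f(y)=\eps\, y\sigma\quad\text{for }y\in A,\qquad\text{where }\sigma:=\omega_Ws_0\in S_W^\eps.
$$

By Lemma \ref{spinors}(3), there is a non-zero isotropic vector $\gamma\in V_W$ with $\gamma\sigma=0$.
Let $W_1\supset W$ be the totally isotropic subspace of dimension $n-4$ with $W_1/W=F\gamma$.
Multiplication by $\gamma$ gives an exact sequence
\begin{equation}
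\label{sequence}
0\to S_{W_1}^{-\eps}\to S_W^{-\eps}\xrightarrow{\ \gamma\ }S_{W_1}^{\eps}\to0,
\end{equation}
whose terms have dimensions $8$, $16$ and $8$.
Choose a $4$-dimensional subspace $D\subset A\cap\gamma^\perp$.
For $y\in D$, we have $\gamma y\sigma=-y\gamma\sigma=0$.
Thus the composite map $\gamma f\colon L\to S_{W_1}^\eps$ vanishes on $D$.

Choose a totally isotropic subspace $W_2\supset W_1$ of dimension $n-3$.
Then $S_{W_2}^\eps$ has codimension $4$ in $S_{W_1}^\eps$, and it consists of pure spinors by Lemma \ref{spinors}(2).
Its preimage under $\gamma f$ contains $D$ and has dimension at least $9-4=5$.
Inside this preimage, choose a $5$-dimensional subspace $L'\supset D$.
The space $\gamma f(L')$ has dimension at most $1$.
It is therefore contained in $Fz$ for some non-zero pure spinor $z\in S_{W_2}^\eps$.
In other words, $f(L')$ is contained in
$$
R:=\{\tau\in S_W^{-\eps} \mid \gamma\tau\in Fz\},
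$$
and $\dim R=9$ by \eqref{sequence}.

For every $v\in V_W$, we have $\gamma vz=b(\gamma,v)z$, because $\gamma z=0$.
So $R$ contains $V_Wz$, which is a $5$-dimensional space of pure spinors by Lemma \ref{spinors}(1).
The map $L'\to R/V_Wz$ induced by $f$ goes from a space of dimension $5$ to a space of dimension $4$.
Any non-zero vector $y$ in its kernel is as required.
\end{proof}

We drop the assumption that $q$ is hyperbolic, and we let $X$ be one of the two components of the variety of
lagrangians of $q$.
This is the {\em spinor variety} of $q$.
Its dimension is $n(n-1)/2$, and for a field extension $K/F$ we have $X(K)\neq\emptyset$ if and only if $q_K$ is hyperbolic.

\begin{cor}
\label{compression}
If the integers $1\leq m\leq n$ and $k\geq0$ satisfy condition {\rm(a)} or {\rm(b)} of Proposition \ref{points}, then
$$
\cdim X\leq\frac{n(n-1)}2-2^{m-1}(k+1)+1.
$$
\end{cor}

\begin{proof}
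Choose a non-degenerate subspace $U\subset V$ of codimension $m$.
Let $B$ be the orthogonal grassmannian of the totally isotropic subspaces $W\subset U$ of dimension $n-m$.
Let $\tilde X$ be the variety of pairs $(W,E)$, where $W\in B$ and $E\supset W$ is a lagrangian with $S_E\subset S^\eps$.
The fibre of $\tilde X\to B$ over $W$ is a spinor variety of $V_W$.
Since
$$
\dim B=m(n-m)+\frac{(n-m)(n-m-1)}2=\frac{n(n-1)}2-\frac{m(m-1)}2,
$$
we have $\dim\tilde X=n(n-1)/2$.

Consider the vector bundles $\mathcal S$ and $\mathcal S'$ on $\tilde X$ whose fibres at $(W,E)$ are
$$
\Hom(\Lambda^{n-m}W,\,S_W^\eps)\quad\text{and}\quad\Hom(\Lambda^{n-m}W,\,S_W^\eps/S_E).
$$
Their ranks are $2^{m-1}$ and $2^{m-1}-1$.
A spinor $s\in S^+$ defines a section of each of them, by $\omega_W\mapsto\omega_Ws$.
These sections generate both bundles, because $\omega_WS^+=S_W^\eps$.
Consequently, the tuples $(s_0,\dots,s_k)\in(S^+)^{k+1}$ define sections which generate the bundle
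$\mathcal S'\oplus\mathcal S^{\oplus k}$, of rank
$$
c:=2^{m-1}(k+1)-1.
$$
The incidence variety of pairs (point of $\tilde X$, tuple vanishing at this point) thus has codimension $c$.
It follows that for all tuples in a non-empty open subset of the affine space $(S^+)^{k+1}$, the zero locus of the
section has dimension at most $\dim\tilde X-c$.
If $F$ is infinite, we choose a rational point of this open subset and write $Y\subset\tilde X$ for the
corresponding zero locus.
If $F$ is finite, $q$ is hyperbolic and $\cdim X=0$; the asserted bound is non-negative, as one sees by applying the
argument below over $F(t)$, which shows that $Y$ is non-empty.

Let $K/F$ be a field extension with $q_K$ hyperbolic.
Proposition \ref{points}, applied over $K$, gives $W\in B(K)$ such that $\omega_Ws_j=0$ for $j\geq1$ and
$\omega_Ws_0$ is pure.
If $\omega_Ws_0\ne0$, let $E$ be its lagrangian.
Otherwise, let $E\supset W$ be any lagrangian with $S_E\subset S^\eps$.
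In both cases $(W,E)\in Y(K)$.
The residue field $K_0\subset K$ of this point has transcendence degree at most $\dim Y$ over $F$.
The lagrangian $E$ is defined over $K_0$, so that $X(K_0)\ne\emptyset$.
\end{proof}

\begin{cor}
\label{general}
If $n\geq5$, then $\cdim X\leq n(n-1)/2-8\lceil n/8\rceil+1$.
\end{cor}

\begin{proof}
Write $n=16k+j$ with $1\leq j\leq16$.
For $j\geq9$, the statement is case (b) of Corollary \ref{compression}.

For $j\leq8$, we have to show that $\cdim X\leq n(n-1)/2-16k-7$.
This number is non-negative, so we may assume that $F$ is infinite.
We take $m=5$ in the preceding proof.
The bundle $\mathcal S$ comes from $B$, and for general $s_1,\dots,s_k$ the subvariety
$$
Z:=\{W\in B \mid \omega_Ws_1=\dots=\omega_Ws_k=0\}
$$
has dimension at most $n(n-1)/2-10-16k$.
If $q_K$ is hyperbolic, then $Z$ has a $K$-point $W$ by the first assertion of Proposition \ref{points}.
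Over the residue field $K_0\subset K$ of this point, $q$ is Witt equivalent to the $10$-dimensional space $V_W$,
which has trivial discriminant and split Clifford algebra.
Case (a) of Corollary \ref{compression}, with $(n,m,k)=(5,4,0)$, shows that the spinor variety of $V_W$ has
canonical dimension at most $3$.
Hence $q$ becomes hyperbolic over a subfield of $K$ of transcendence degree at most $\dim Z+3$ over $F$.
\end{proof}

We can now prove the main theorem.
The problem of computing the canonical dimension of simple groups goes back to \cite{BR}.
For the split spinor groups, it is shown in \cite{KM} that
\begin{equation}
\label{lower}
\cdim_2\Spin_{2n-1}=\cdim_2\Spin_{2n}=\frac{n(n-1)}2-2^r+1,
\end{equation}
where $r$ is the least integer with $n\leq2^r$.
The conjecture of \cite{K2} states that $\cdim$ has the same value.
The upper bound $(n-1)(n-2)/2$ was obtained in \cite{K1}, and it is the case $m=1$ of Corollary \ref{compression}.
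The idea of cutting the spinor variety by hyperplanes, which we refine here, comes from that work;
see \cite{D} and \cite{Z} for related bounds via Schubert calculus.
The bound of \cite{K1} agrees with \eqref{lower} exactly when $n$ is a power of $2$.
The conjecture was further proved for $N\leq16$ in \cite{K2}.
Our proof does not use these results, nor any structure theorem for quadratic forms of small dimension.

\begin{thm}
\label{main}
Let $n\geq2$, let $N$ be $2n-1$ or $2n$, and let $r$ be the least integer with $n\leq2^r$.
Let $\Spin_N$ be the split spinor group over a field of characteristic not $2$.
If $2^r-n\leq\max(7,r)$, then
$$
\cdim\Spin_N=\cdim_2\Spin_N=\frac{n(n-1)}2-2^r+1.
$$
In particular, this holds for all $N\leq32$.
For every $n\geq5$, one has
$$
\cdim\Spin_N\leq\frac{n(n-1)}2-8\left\lceil\frac n8\right\rceil+1.
$$
\end{thm}

\begin{proof}
A $\Spin_{2n}$-torsor over a field $F$ determines a $2n$-dimensional quadratic form $q$ with trivial discriminant and
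split Clifford algebra.
The spinor norm of an isotropic form is surjective.
Therefore the torsor becomes trivial over an extension $K/F$ if and only if $q_K$ is hyperbolic, and its canonical
dimension is that of the spinor variety $X$ of $q$.
Similarly, a $\Spin_{2n-1}$-torsor is trivial over $K$ if and only if its $(2n-1)$-dimensional form is split over $K$.
By Witt cancellation, this happens if and only if the form of the induced $\Spin_{2n}$-torsor is hyperbolic over $K$.
So an upper bound on $\cdim X$, valid for all $q$, is an upper bound on $\cdim\Spin_N$.
The last assertion now follows from Corollary \ref{general}.

In view of \eqref{lower}, it remains to show that $\cdim X\leq n(n-1)/2-2^r+1$ when $2^r-n\leq\max(7,r)$.
If $2^r-n\leq r$, we apply Corollary \ref{compression} with $m=r+1$ and $k=0$.
Condition (a) then reads $n\geq2^r-r$, and $m\leq n$ because $n\geq2^{r-1}+1\geq r+1$.
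This covers all $n$ with $r\leq3$.
If $r\geq4$ and $2^r-n\leq7$, we apply it with $m=5$ and $k+1=2^{r-4}$.
Condition (b) then reads $n\geq2^r-7$.
This covers, in particular, all $n$ with $r=4$.
\end{proof}

The first new values are
$$
\begin{array}{c|ccccccc}
N&17,18&19,20&21,22&23,24&25,26&27,28&29,30\\
\hline
\cdim\Spin_N&21&30&40&51&63&76&90
\end{array}
$$
The next ranges covered by Theorem \ref{main} are $49\leq N\leq64$, $113\leq N\leq128$, $241\leq N\leq256$ and
$495\leq N\leq512$.

The passage from spinor to semi-spinor groups is due to \cite{K2}.
We include a short argument.

\begin{cor}
\label{half}
Let $n\geq4$ be even, let $2^a$ be the largest power of $2$ dividing $n$, and let $r$ be the least integer with $n\leq2^r$.
If $2^r-n<\max(7,r)$, in particular if $2n\leq32$, then the split semi-spinor group $\HSpin_{2n}$ satisfies
$$
\cdim\HSpin_{2n}=\frac{n(n-1)}2+2^a-2^r.
$$
\end{cor}

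\begin{proof}
The right-hand side is $\cdim_2\HSpin_{2n}$ by \cite{KM}, so that only the upper bound needs a proof.
Torsors over finite fields are trivial, and we consider a torsor over an infinite field $F$.
It determines a central simple algebra $\mathcal A$ of degree $2n$ with an orthogonal involution of trivial
discriminant, one of whose two Clifford components is split (see \cite{KMRT}).
The torsor is trivial over $K$ if and only if $\mathcal A_K$ is split and the involution is hyperbolic over $K$.

Let $Q$ be the involution variety, a twisted form of a quadric of dimension $2n-2$.
The index of $\mathcal A$ is a power of $2$ dividing $2n$.
It divides $2^{a+1}$, and hence also $n-2^a$.
So $Q$ carries a vector bundle which is geometrically the sum of $n-2^a$ copies of $\mathcal O(1)$.
The zero locus $Y$ of a general section of this bundle has dimension at most $n-2+2^a$.

Let $K/F$ split the torsor.
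The quadric $Q_K$ contains a projective space of dimension $n-1$, and $Y_K$ is cut out in $Q_K$ by
$n-2^a\leq n-1$ hyperplanes.
Thus $Y$ has a $K$-point.
Over its residue field, $\mathcal A$ is split and the involution is adjoint to an isotropic form.
This form is Witt equivalent to a form of dimension $2n-2$ with trivial discriminant and split Clifford algebra.
Theorem \ref{main} applies to $n-1$ with the same $r$, and we obtain
\[
\cdim\HSpin_{2n}\leq(n-2+2^a)+\frac{(n-1)(n-2)}2-2^r+1=\frac{n(n-1)}2+2^a-2^r.
\qedhere
\]
\end{proof}

\begin{rem}
\label{open}
The first case of the conjecture left open is $N=33$, where \eqref{lower} and Theorem \ref{main} give
$105\leq\cdim\Spin_{33}\leq113$.
In general, the conjecture asks for a subvariety of the spinor variety of codimension $2^r-1$, which is as large
as $2n-3$ when $n=2^{r-1}+1$.
The subvarieties constructed here have codimension $n+O(\log n)$, so that the remaining cases need a further idea.
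\end{rem}

\end{document}
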